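# On the Volume Simplicity Constraint and the Reconstruction of Convex 4-Polytopes from Bivectors

Claude

*Autonomous unpublished manuscript*

## Abstract

On graphs larger than that of the 4-simplex, the EPRL-FK spin foam model admits bivector configurations that belong to no flat polytope. We determine the missing classical condition in the convex sector, for every graph.

We first show that the condition cannot be polynomial of bounded degree. On certain graphs with $N$ nodes, degree $2^{N-5}$ in the bivectors is required, even if the coefficients may depend arbitrarily on the normals. This excludes every quadratic modification of the Hopf link constraints.

We then compare two 4-volumes of a bivector geometry: the sum $V$ over the crossings of its graph, and the volume $W$ that Minkowski's theorem assigns to its 3-volumes and normals. We prove that $V\ge W$, with equality exactly when the bivectors are those of a convex 4-polytope. Equality is also equivalent to the positive semidefiniteness of one explicit $N\times N$ matrix. No dual polytope is presupposed, and the result holds in either signature.

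## 1 Introduction

Spin foam models obtain gravity from topological BF theory by restricting its bivector field. The restriction should leave exactly the configurations that describe a metric geometry. For a 4-simplex this is guaranteed by the reconstruction theorem of Barrett and Crane [3]. There the volume part of the simplicity constraints follows from the other parts together with closure, so the EPRL-FK amplitude [4] omits it. Its extension to arbitrary graphs [5] omits it too, and configurations with mismatched faces then survive at large spins [6, 7].

Belov [1] traced this mismatch to the omitted constraint. With Bahr [2] he proposed that all Hopf links of the boundary graph should carry the same volume. They proved that this suffices for the hypercuboid, and asked for a reconstruction theorem on general graphs. Bahr [8] showed that the sum over all crossings gives the volume of any convex polytope. Assanioussi and Bahr [9] then found that the Hopf link conditions differ from geometricity on deformed hypercuboids. They suggested deforming the conditions, estimated their number as $L-4N+10$ for $L$ links and $N$ nodes, and left their form open.

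Two other approaches are close to ours. Donà, Fanizza, Sarno and Speziale [7] impose 4d closure, construct an auxiliary polytope by Minkowski's theorem, and compare its areas with the given ones (for 4d closure see also [10, 11]). In convex geometry, the question is a case of the Christoffel–Minkowski problem. Very general variational criteria for that problem were recently given by Hu and Xiong (as reported in [13]), by Mussnig and Ulivelli [12], and by Dare, Hug and Kiderlen [13]. They involve a maximization over convex bodies, or over families of test polytopes, and are not phrased in terms of the 4-volume.

Our **first contribution** is an obstruction. No constraints of bounded polynomial degree in the bivectors work on all graphs (Sec. 3).

Our **second contribution** is the reconstruction theorem (Sec. 4). A sharp inequality between two 4-volumes reduces all the missing conditions to one equation. Its matrix form needs only the bivectors, the normals and the 3-volumes, with no four-dimensional reconstruction or optimization.

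Our **third contribution** is quantitative. Near a simple polytope there are exactly $L-4N+10$ non-geometric directions, and the difference of the two volumes grows at least quadratically in each (Sec. 4.6).

## 2 Background: bivector geometries and mixed volumes

### 2.1 The convex sector

Let $\Gamma$ be a finite non-empty graph with a unit normal $\mathcal N_a\in\mathbb R^4$ at each node. For a link $\ell=ab$ let $\theta_{ab}\in(0,\pi)$ be the angle between the two normals. Linear simplicity and closure read

$$
B_{ab}=A_{ab}\star(\mathcal N_a\wedge n_{ab}),\qquad n_{ab}=\frac{\mathcal N_b-\cos\theta_{ab}\,\mathcal N_a}{\sin\theta_{ab}},\qquad \sum_bA_{ab}\,n_{ab}=0, \tag{1}
$$

with $A_{ab}=A_{ba}$.

**Definition 2.1.** A bivector geometry (1) is **admissible** if

1. all $A_{ab}$ are positive;
2. at each node the $n_{ab}$ span $\mathcal N_a^\perp$;
3. the normals and the shortest arcs joining neighbouring normals embed $\Gamma$ in $S^3$.

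It is **geometric** if some convex 4-polytope has the $\mathcal N_a$ as its outer facet normals, and its 2-faces correspond to the links, with areas $A_{ab}$.

Conditions 1–3 are open, and every convex polytope satisfies them. We identify $\Gamma$ with its image in $S^3$, which fixes its knotting. We do not assume that $\Gamma$ is dual to a polytope.

By Minkowski's theorem, each node carries a convex polyhedron $\tau_a\subset\mathcal N_a^\perp$ with face normals $n_{ab}$ and areas $A_{ab}$. Its 3-volume is denoted $v_a>0$.

### 2.2 The 4-volume in terms of crossings

The **crossing volume** of [2, 8] is

$$
V=\frac16\sum_{C}\sigma(C)\star(B_\ell\wedge B_{\ell'}),
$$

where $C$ runs over the crossings in a diagram of $\Gamma$, and $\sigma(C)=\pm1$. It does not depend on the diagram [8].

Choose a generic $\xi\in S^3$ and project along the meridians from $\xi$ to $-\xi$. A point $x\in\ell$ passes over $y\in\ell'$ exactly when $\xi=px-qy$ with $p,q>0$. If $t,t'$ are the tangents there, the crossing sign is determined by

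$$\det(\xi,x,t,t')=-q\det(x,t,y,t').$$

The last determinant has the sign of $\star(B_\ell\wedge B_{\ell'})$. Hence all crossings contribute with the same sign. In the convention that gives polytopes positive volume,

$$
V=\frac16\sum_{(\ell,\ell'):\ \xi\in\operatorname{cone}\ell-\operatorname{cone}\ell'}|B_\ell\wedge B_{\ell'}| . \tag{2}
$$

### 2.3 Results used from convex geometry

A convex body is a non-empty compact convex set $K\subset\mathbb R^4$. We write $h_K$ for its support function, $|K|$ for its volume and $S_K$ for its surface area measure. Its face with outer normal $\mathcal N_a$ is $K^a$, of 3-volume $|K^a|=S_K(\{\mathcal N_a\})$.

The mixed volume $[K_1,K_2,K_3,K_4]$ extends multilinearly to smooth functions on $S^3$, and

$$[K,K,K,K']=\tfrac14\int h_{K'}\,dS_K.$$

Put $R_f=\nabla^2f+f\,\mathrm{Id}$ on $S^3$. We call $K$ **smooth** if $h_K\in C^\infty$ and $R_{h_K}>0$. Then $S_K$ has density $\det R_{h_K}$. Our general reference is [14].

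**(M1) Minkowski's inequality** [14]. In dimension $d$, the mixed volume of $d-1$ copies of $K$ with $K'$ is at least $|K|^{(d-1)/d}|K'|^{1/d}$. For bodies with interior, equality holds only if they are homothetic.

**(M2) Shenfeld and van Handel** [15, §5]. For a convex 4-polytope $P$ and convex bodies $K,K'$,

$$
[P,P,K,K']=\frac1{12}\sum_\ell A_\ell(P)\int_\ell\big(h_Kh_{K'}-\dot h_K\dot h_{K'}\big)\,d\theta ,
$$

where the dot is the arclength derivative along the link.

**(M3) Betke** [16]. For convex 4-polytopes $P,P'$, the mixed volume $[P,P,P',P']$ is the right side of (2), with $B_\ell$ taken from $P$ and $B_{\ell'}$ from $P'$.

**(M4) McMullen** [17]. Let $P$ be simple, with $N$ facets and $L$ two-faces. The polytopes with its normal fan generate a graded algebra $\Xi_0\oplus\dots\oplus\Xi_4$. They form an open cone in $\Xi_1$, and the product of four of them is their mixed volume. Moreover:

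- $\Xi_2$ is the space of all real area assignments satisfying closure. The element $K^2$ is the assignment of areas of $K$, and these elements span $\Xi_2$.
- $\dim\Xi_1=N-4$ and $\dim\Xi_2=L-3N+6$.
- Multiplication by $K^2$ is an isomorphism $\Xi_1\to\Xi_3$.
- If $0\ne q\in\Xi_2$ and $qK=0$, then $q^2>0$.

**(M5) Bernig, Kotrbatý and Wannerer** [18]. Let $K,C_1,\dots,C_r$ be smooth bodies and $x_j\in\mathbb R$. If $\sum_jx_j[C_j,C_j,K,\cdot\,]=0$, then

$$\sum_{j,l}x_jx_l[C_j,C_j,C_l,C_l]\ge0.$$

Statement (M5) is false for general convex bodies [19]. This is why Sec. 4.4 needs a smoothing argument.

### 2.4 The mixed volume of a bivector geometry

Fix an admissible $B$. The right side of (M2) makes sense whether or not $B$ is geometric, so we define

$$
\Phi(K,K')=\frac1{12}\sum_\ell A_\ell\int_\ell\big(h_Kh_{K'}-\dot h_K\dot h_{K'}\big)\,d\theta,\qquad \Phi(K)=\Phi(K,K). \tag{3}
$$

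**Lemma 2.1.** There are finitely many convex polytopes $P_i$ and real numbers $c_i$ such that

$$
\Phi=\sum_ic_i[P_i,P_i,\cdot\,,\cdot\,],\qquad V=\sum_{i,j}c_ic_j[P_i,P_i,P_j,P_j]. \tag{4}
$$

In particular, $\Phi$ is continuous and translation invariant.

*Proof.* For each link choose two hyperplanes that intersect in its 2-plane. Together they define the normal fan of a zonotope. Every $\mathcal N_a$ spans a ray of this fan, by condition 2, and the cone over every link is a union of its 2-cones. A small generic shift of the facets gives a simple polytope whose fan refines this one.

Give each 2-cone of the refined fan the area of the link containing it, or zero if there is none. Closure holds at every ray, since the two contributions at an interior point of a link cancel. By (M4) this assignment equals $\sum_i c_iP_i^2$. Expression (3) is linear in the areas, (2) is quadratic in them, and neither changes when links are subdivided. Now apply (M2) and (M3). ∎

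**Lemma 2.2.** For every convex body $K$ there is a measure $\mu_K\ge0$ on $\Gamma$ such that $\Phi(K',K)=\frac14\int h_{K'}\,d\mu_K$. Its atom at a node satisfies

$$
\mu_K(a)\ge v_a^{2/3}|K^a|^{1/3}. \tag{5}
$$

If $\mu_K(a)=|K^a|=v_a$, then $K^a$ is a translate of $\tau_a$. The functional $\Phi$ is non-negative and increasing under inclusion. There is $c_0>0$ such that $\Phi(D)\ge c_0\operatorname{area}(D)$ for all planar convex bodies $D$.

*Proof.* On a great circle, $h_K$ is the support function of a planar projection of $K$, so $\ddot h_K+h_K$ is a non-negative measure. The one-sided derivative of $h_K$ at $\mathcal N_a$ along $n_{ab}$ is $h_{K^a}(n_{ab})$. Integrating (3) by parts gives

$$
\mu_K=\tfrac13A_\ell(\ddot h_K+h_K)\ \text{ on the open link }\ell,\qquad \mu_K(a)=\tfrac13\sum_bA_{ab}\,h_{K^a}(n_{ab}).
$$

The atom is the three-dimensional mixed volume of $\tau_a,\tau_a,K^a$. So (M1) gives (5) and its equality case. Monotonicity and non-negativity follow from $\mu_K\ge0$ and the symmetry of $\Phi$.

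By (4), on bodies in a 2-plane $E$ the functional $\Phi$ is a multiple of the area, with a coefficient that is continuous in $E$. It suffices to show that this coefficient is positive. Let $\pi$ be the orthogonal projection onto $E$. Any normal together with its neighbours spans $\mathbb R^4$. Hence there is a node with $\pi\mathcal N_a\neq0$, and it has a neighbour for which $\pi\mathcal N_a,\pi\mathcal N_b$ are independent.

For the unit disc $D\subset E$ we have $h_D=|\pi(\cdot)|\ge0$. On the link $ab$ this is the support function of a non-degenerate ellipse. That link therefore contributes a positive amount to $\int h_D\,d\mu_D$. ∎

## 3 Problem with polynomial constraints

At fixed normals the bivectors are linear in the areas. A constraint that is polynomial in the bivectors, with coefficients depending in any way on the normals, thus becomes a polynomial in the areas. The Hopf link constraints are of this kind, with degree two.

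**Theorem 3.1.** For every $N\ge6$ there is a simple convex 4-polytope $P$ with $N$ facets, and there are admissible non-geometric data arbitrarily close to it with the same graph and normals, such that the following holds. Every polynomial in the areas of degree less than $2^{N-5}$ that vanishes on the geometric data near $P$ also vanishes on these non-geometric data.

*Proof.* Put $m=N-3$. Take a convex $m$-gon $\Pi$ in the half-plane $\{(r,z):r>0\}$, with no side parallel to the $z$-axis. Let its vertices be $(r_i,z_i)$, and let $s_i=dz/dr$ on the side from vertex $i$ to vertex $i+1$. Define

$$
P=\{(y_1,y_2,y_3,z):\ y_k\ge0,\ (y_1+y_2+y_3,\,z)\in\Pi\}.
$$

Combinatorially $P$ is the product of a triangle and an $m$-gon. Its normals depend only on the slopes. At fixed slopes, the radii of nearby polygons are subject to the single condition

$$
\sum_ik_ir_i=0,\qquad k_i=s_{i-1}-s_i\ne0. \tag{6}
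$$

The 2-faces of $P$ are:

- $m$ triangles, with areas $\frac{\sqrt3}2r_i^2$;
- $3m$ trapezoids, with areas equal to fixed multiples of $|r_{i+1}^2-r_i^2|$;
- three copies of $\Pi$, with area $\frac12\big|\sum_is_i(r_{i+1}^2-r_i^2)\big|$.

Near $P$ the areas are therefore given by a linear map $\Lambda(X)$ of the variables $X_i=r_i^2$.

Let $p$ be a polynomial as in the statement. Then $p(\Lambda(r_1^2,\dots,r_m^2))$ vanishes on an open part of the hyperplane (6), so it is divisible by $\sum k_ir_i$. Being even in each $r_i$, it is divisible by all $2^{m-1}$ pairwise non-proportional forms $k_1r_1\pm k_2r_2\pm\dots\pm k_mr_m$. Its degree is less than $2\cdot2^{N-5}=2^{m-1}$. Hence $p\circ\Lambda=0$ identically.

This applies in particular to the closure conditions, which are linear. So $\Lambda(X)$ is admissible for all $X$ near the initial value.

Suppose that $\Lambda(X)$ is geometric. After a translation, its polytope is cut out by $y_k\ge0$ and $m$ half-planes in $(r,z)$, so it has the form above. Its triangles give $r_i=\sqrt{X_i}$, and (6) must hold. Thus every nearby $X$ with $\sum k_i\sqrt{X_i}\ne0$ gives non-geometric data on which $p$ vanishes. ∎

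Already with seven nodes, no system of quadratic or cubic equations characterizes geometricity. We therefore make use of the non-polynomial quantities $v_a$.

## 4 Proposition: equality of two 4-volumes

### 4.1 The constraint

The vectors $v_a\mathcal N_a$ need not sum to zero. Put

$$\mathcal V_0=-\sum_av_a\mathcal N_a,$$

and write $\mathcal N_0$ for its direction when it is non-zero.

**Definition 4.1.** Let $Q$ be the convex polytope, unique up to translation by Minkowski's theorem, with

$$
S_Q=\sum_av_a\,\delta_{\mathcal N_a}+|\mathcal V_0|\,\delta_{\mathcal N_0}.
$$

The **Minkowski volume** of $B$ is $W=|Q|$.

We also use the symmetric $N\times N$ matrix

$$
M_{ab}=\frac{A_{ab}}{\sin\theta_{ab}}\ \text{ on links},\qquad M_{aa}=-\sum_bA_{ab}\cot\theta_{ab},
$$

whose other entries vanish. For a polytope this is the matrix studied by Izmestiev [20], up to sign and normalization. Closure says that $\sum_bM_{ab}\mathcal N_b=0$. Let $v$ be the column vector $(v_a)$.

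**Theorem 4.1 (reconstruction).** Every admissible bivector geometry satisfies

$$
V\ \ge\ W .
$$

The following are equivalent:

1. $B$ is geometric;
2. $V=W$;
3. the matrix $3\,vv^{T}-4\,V M$ is positive semidefinite.

When they hold, $\sum_av_a\mathcal N_a=0$ and the polytope is $Q$, up to translation.

The proof places between $W$ and $V$ the quantity

$$
U=\inf_{|K|>0}\frac{\Phi(K)^2}{|K|}.
$$

Minimization problems of this type were studied for positive valuations by Dang and Xiao [21].

### 4.2 Case: the hypercuboid

Take the normals $\pm e_i$, and put the area $A_{ij}$ on the four links in the coordinate circle $(ij)$. Then $v_i=(A_{ij}A_{ik}A_{il})^{1/2}$, and $Q$ is a box of volume $(v_1v_2v_3v_4)^{1/3}$. Hence

$$
V=\frac{A_{12}A_{34}+A_{13}A_{24}+A_{14}A_{23}}3,\qquad W=\big(A_{12}A_{34}\cdot A_{13}A_{24}\cdot A_{14}A_{23}\big)^{1/3}.
$$

Here Theorem 4.1 is the inequality between the arithmetic and geometric means. Its equality case is the Hopf link constraint of [1, 2].

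### 4.3 Lower bound by cutting

**Lemma 4.1.** If $|K|>0$ and $|K^a|\ge v_a$ for all $a$, then $|K|\ge W$. Equality holds only for translates of $Q$.

*Proof.* Write $S_K=\sum v_a\delta_{\mathcal N_a}+\nu$ with $\nu\ge0$. Since $S_K$ is centred, $\int x\,d\nu=\mathcal V_0$. Sublinearity of $h_K$ and (M1) give

$$
4|K|=\int h_K\,dS_K\ \ge\ \sum_av_ah_K(\mathcal N_a)+h_K(\mathcal V_0)=4[Q,Q,Q,K]\ \ge\ 4W^{3/4}|K|^{1/4}.
$$

If $|K|=W$, then $K$ and $Q$ are homothetic and have the same volume. ∎

**Lemma 4.2.** Let $c>0$ and $|K|>0$. Suppose that $K$ minimizes $\Phi(\cdot)-c\sqrt{|\cdot|}$ among its convex subsets. Then for every node

$$
|K^a|>0,\qquad \mu_K(a)\le c\,|K|^{-1/2}\,|K^a| . \tag{7}
$$

Consequently the dilate of $K$ with volume $c^2$ satisfies the hypothesis of Lemma 4.1.

*Proof.* Cut off a layer of depth $t$:

$$K_t=K\cap\{x\cdot\mathcal N_a\le h_K(\mathcal N_a)-t\},\qquad f(t)=|K_t^a|.$$

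Then $|K|-|K_t|=\int_0^tf$, and $K_t^a\to K^a$ as $t\downarrow0$. The difference $h_K-h_{K_t}$ is non-negative and equals $t$ at $\mathcal N_a$. By Lemma 2.2,

$$
\Phi(K)-\Phi(K_t)=\frac14\int(h_K-h_{K_t})\,d(\mu_K+\mu_{K_t})\ \ge\ \frac t4\big(\mu_K(a)+\mu_{K_t}(a)\big).
$$

Minimality of $K$ therefore yields

$$
\frac{\mu_K(a)+\mu_{K_t}(a)}4\ \le\ \frac{c}{\sqrt{|K|}+\sqrt{|K_t|}}\cdot\frac1t\int_0^tf . \tag{8}
$$

Suppose that $f(0)=0$. Since $f^{1/3}$ is concave, $f$ is positive and increasing for small $t>0$. Then (5) and (8) give $f(t)^{1/3}\le\text{const}\cdot f(t)$, which contradicts $f(t)\to0$. So $f(0)>0$, and letting $t\downarrow0$ in (8) proves (7).

Combining (5) and (7) gives $c|K|^{-1/2}|K^a|^{2/3}\ge v_a^{2/3}$. This is the last assertion. ∎

**Proposition 4.1.** $U\ge W$.

*Proof.* Otherwise there are a body $K_0$ and a number $0<c<\sqrt W$ with $\Phi(K_0)<c\sqrt{|K_0|}$. By Blaschke's selection theorem, $\Phi-c\sqrt{|\cdot|}$ attains its minimum on the convex subsets of $K_0$. The minimum is negative and $\Phi\ge0$, so a minimizer has positive volume. Lemmas 4.2 and 4.1 give $c^2\ge W$, a contradiction. ∎

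### 4.4 Upper bound by smoothing

**Proposition 4.2.** $V\ge U$.

*Proof.* Let $\rho_k(g)\propto(5+\operatorname{tr}g)^k$ be a probability density on $\mathrm{SO}(4)$. It is a strictly positive polynomial, and it concentrates at the identity as $k\to\infty$. Define the average

$$
\Phi_k(K,K')=\int\rho_k(g)\,\Phi(g^{-1}K,g^{-1}K')\,dg .
$$

Rotations preserve volume, so

$$
\Phi_k(K)\ge\sqrt{U|K|}. \tag{9}
$$

*Step 1: the average is elliptic.* For a finite signed measure $m$ on $\mathrm{SO}(4)$ and smooth $f,f'$, put

$$
T_m(f,f')=\int f(re_1)\,R_{f'}\big|_{re_1}(re_2,re_2)\,dm(r).
$$

On smooth functions the node terms of Lemma 2.2 vanish by closure. Thus $\Phi=T_m$ for some non-zero $m\ge0$.

The average of any $T_m$ is $T_{\psi\,dg}$, where $\psi(g)=\int\rho_k(gr^{-1})\,dm(r)$ is a polynomial of degree at most $k$. For $\Phi$ this polynomial is strictly positive. Integrating over the fibres of $g\mapsto ge_1$, we obtain

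$$
\Phi_k(f,f')=\frac14\int_{S^3}f\,\operatorname{tr}(\beta R_{f'}) \tag{10}
$$

with a smooth, symmetric, positive definite tensor $\beta$.

*Step 2: the average is a finite sum.* We claim that

$$
\Phi_k=\sum_jx_j[C_j,C_j,\cdot\,,\cdot\,] \tag{11}
$$

for finitely many smooth bodies $C_j$. General statements of this kind are due to Knoerr and van Handel [22]. The present case has a direct proof.

For a polynomial $p$ on $S^3$, the form

$$[p,p,f,f']=\tfrac1{12}\int f\operatorname{tr}(\operatorname{cof}R_p\,R_{f'})$$

is of type $T_m$. By Step 1, the averages of these forms span a finite-dimensional space $\mathcal E$, which is therefore closed under pointwise limits. Each $h_{P_i}$ in (4) is the uniform limit of the polynomial support functions $\int\rho_j(g)h_{gP_i}\,dg$ as $j\to\infty$. Hence $\Phi_k\in\mathcal E$.

The rotates of $p$ span a finite-dimensional space. So the average of $p\otimes p$ is a finite combination of tensor squares $p'\otimes p'$ of polynomials. By interpolation, each of these is a combination of $(p'+s)\otimes(p'+s)$ for three large constants $s$. For large $s$, the function $p'+s$ is the support function of a smooth body. This proves (11) on smooth functions, and by continuity on all convex bodies.

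Put $V_k=\sum_{j,l}x_jx_l[C_j,C_j,C_l,C_l]$. Using (11) and (4) in each pair of arguments gives

$$
V_k=\sum_{i,j}c_ic_j\iint\rho_k(g)\rho_k(g')\,[gP_i,gP_i,g'P_j,g'P_j]\,dg\,dg'\ \xrightarrow[k\to\infty]{}\ V . \tag{12}
$$

*Step 3: the Hodge–Riemann relation.* By Proposition A.1 of the Appendix, there is a smooth body $K$ with $\det R_{h_K}=\operatorname{tr}(\beta R_{h_K})$. In view of (10) and (11), this means

$$
\sum_jx_j[C_j,C_j,K,\cdot\,]-[K,K,K,\cdot\,]=0 .
$$

In particular $\Phi_k(K)=|K|$, so (9) gives $|K|\ge U$. Applying (M5) to the same identity gives

$$
0\le V_k-2\Phi_k(K)+|K|=V_k-|K| .
$$

Hence $V_k\ge U$ for every $k$, and (12) finishes the proof. ∎

### 4.5 Reconstruction of the polytope

*Proof of Theorem 4.1.* Propositions 4.1 and 4.2 give $V\ge U\ge W$.

**(1) ⇒ (3).** Let $B$ belong to the polytope $P$. Its facets are translates of the $\tau_a$, and $V=|P|$ by (M3). Consider the volume of $\{x:x\cdot\mathcal N_a\le h_a\text{ for all }a\}$ as a function of $h\in\mathbb R^N$. Near the support numbers of $P$ it is $C^2$, and there it has gradient $v$ and Hessian $M$ [20]. Its fourth root is concave by the Brunn–Minkowski inequality. This says that $\frac34vv^T-VM$ is positive semidefinite.

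**(3) ⇒ (2).** For $x\in\mathbb R^4$ put $h_a=1+x\cdot\mathcal N_a$. By closure,

$$h^TMh=2\sum_\ell A_\ell\tan(\theta_\ell/2)>0.$$

If $\mathcal V_0\ne0$, we can choose $x$ so that $v\cdot h=0$. This contradicts (3), since $V\ge W>0$. Hence $\mathcal V_0=0$.

Now place the origin in $Q$ and take $h_a=h_Q(\mathcal N_a)\ge0$, so that $v\cdot h=4W$. Every $x\in Q^a$ satisfies

$$x\cdot n_{ab}\le\frac{h_b-h_a\cos\theta_{ab}}{\sin\theta_{ab}}.$$

By (5) it follows that $(Mh)_a\ge3\mu_Q(a)\ge3v_a$, and so $h^TMh\ge12W$. Condition (3) gives $48W^2\ge48VW$. Therefore $V=W$.

**(2) ⇒ (1).** Now $U=W$. We first show that this infimum is attained. Take bodies with $|K_j|=W$ and $\Phi(K_j)\to W$. Let $\alpha_1\ge\dots\ge\alpha_4$ be the semi-axes of the John ellipsoid inscribed in $K_j$. Their product is bounded below uniformly in $j$. By Lemma 2.2, $\alpha_1\alpha_2$ is bounded above. Hence $\alpha_2^2\ge\alpha_3\alpha_4$ is bounded below, and $\alpha_1$ is bounded above. After translations, a subsequence converges to a body $K$ with $\Phi(K)=|K|=W$.

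This body minimizes $\Phi-\sqrt W\sqrt{|\cdot|}$. By Lemmas 4.2 and 4.1 it is a translate of $Q$, and (7) gives $\mu_Q(a)\le|Q^a|$.

Call a node *regular* if $\mathcal V_0=0$ or $\mathcal N_a\ne\mathcal N_0$. At most one node is not regular. At a regular node $|Q^a|=v_a$, so (5) forces $\mu_Q(a)=v_a$. By Lemma 2.2, $Q^a$ is a translate of $\tau_a$. Its 2-faces thus correspond to the links $ab$ and have areas $A_{ab}$.

The normal arc of such a 2-face leaves $\mathcal N_a$ in the direction $n_{ab}$ and ends at the first facet normal of $Q$ that it meets. By condition 3 of Definition 2.1 this is $\mathcal N_b$, unless $\mathcal N_0$ lies in the interior of the link $ab$.

Suppose that $Q$ had a facet whose normal $\mathcal N_0$ is not a node. This facet would have at least four neighbours, all regular. Each would be an endpoint of a link containing $\mathcal N_0$ in its interior. At most one such link exists, so this is impossible.

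The facets of $Q$ are therefore exactly the nodes. Every 2-face of $Q$ lies in a regular facet, and every link has a regular endpoint. So the 2-faces correspond bijectively to the links, with the prescribed areas, and $B$ is the bivector geometry of $Q$.

Finally, any polytope realizing $B$ has facet volumes $v_a$. This gives $\sum v_a\mathcal N_a=0$, and uniqueness follows from Minkowski's theorem. ∎

**Signature.** Regard the $\mathcal N_a$ as covectors up to positive scale. Linear simplicity, closure, admissibility and geometricity then involve no metric. The polyhedra $\tau_a$, the polytope $Q$ and the volumes $V,W$ are covariant under $\mathrm{SL}(4,\mathbb R)$. Theorem 4.1 therefore applies to Lorentzian data, with faces of any causal type, by using any auxiliary Euclidean metric with the same volume form.

### 4.6 Counting the non-geometric modes

**Proposition 4.3.** Let $P$ be a simple polytope, and fix its graph and normals. Near $P$, the geometric data form a submanifold $\mathcal P$ of codimension $L-4N+10$ among the admissible data. There is $c>0$ such that, near $P$,

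$$
V-W\ \ge\ c\,\operatorname{dist}(B,\mathcal P)^2 .
$$

*Proof.* In the algebra (M4) we have $B\in\Xi_2$, $V=B^2$ and $\Phi(K)=BK^2$. At $B=P^2$ and $K=P$, the derivative of $K\mapsto BK-K^3$ is multiplication by $-2P^2$, which is invertible. So for $B$ near $P^2$ there is a polytope $K$ near $P$ such that $q=B-K^2$ satisfies $qK=0$.

Then $V=K^4+q^2$ and $\Phi(K)=K^4$. Proposition 4.1 gives $W\le K^4$, so $V-W\ge q^2$. By (M4) and continuity, $q^2\ge c\|q\|^2$ uniformly for $K$ near $P$.

It follows that nearby data are geometric exactly when $q=0$. Hence $\mathcal P$ is locally the image of $K\mapsto K^2$, which is an immersion by (M4). Its codimension is $(L-3N+6)-(N-4)$. ∎

For the polytopes of Theorem 3.1 this codimension equals one. A single condition is missing there, and any polynomial expressing it has exponentially large degree.

## 5 Summary and discussion

**The results** answer the reconstruction question of [1, 2, 9] for convex polytopes.

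- Constraints of bounded degree in the bivectors cannot characterize geometricity on all graphs.
- On every graph, an admissible bivector geometry comes from a convex polytope exactly when $V=W$. This one equation implies 4d closure, matching of shapes, and that the graph is dual to a polytope.
- The same condition can be tested by the matrix inequality $3vv^T\succeq4VM$.
- The count $L-4N+10$ estimated in [9] is exact near simple polytopes.

**The scope** is classical and convex. We have not treated non-convex polytopes, which in general require signed areas, or degenerate nodes.

**An outlook** concerns the amplitude. Since $V-W$ is non-negative, it has the form of a master constraint. A factor $e^{-\lambda(V-W)}$ with $\lambda>0$ equals one on polytopes and damps all other admissible data. Near a simple polytope the damping is at least Gaussian. An operator for $V$ was given in [1, 2]. A quantization of $W$, or of the matrix condition, remains to be found.

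## Appendix A. The auxiliary equation on the sphere

Dang and Xiao [21] solve a related equation in the class of convex bodies. For (M5) we need a smooth solution. We combine curvature estimates with a degree argument, a method familiar from prescribed curvature problems [23].

**Proposition A.1.** Let $\beta$ be a smooth, symmetric, positive definite tensor on $S^3$ such that the form $\int f\operatorname{tr}(\beta R_{f'})$ is symmetric in $f,f'$. Then there is $h\in C^\infty(S^3)$ with $R_h>0$ and

$$
\det R_h=\operatorname{tr}(\beta R_h). \tag{13}
$$

*Proof.* We consider (13) for $\beta_t=\frac{1-t}3\mathrm{Id}+t\beta$, $t\in[0,1]$, and drop the index $t$ in the estimates. Constants are independent of $t$ and $h$. Adding a linear function to $h$ does not change $R=R_h$, so we normalize $\int xh=0$.

*Curvature estimate.* Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ be the eigenvalues of $R$ for a solution, and put

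$$
T=\operatorname{tr}(\beta R),\qquad \omega=\frac{R^{1/2}\beta R^{1/2}}T,\qquad F=R^{-1}-\frac\beta T=R^{-1/2}(1-\omega)R^{-1/2}.
$$

Since $\omega>0$ and $\operatorname{tr}\omega=1$, we have $F>0$ and $\operatorname{tr}(FR)=2$.

Differentiate $\log\det R=\log T$ twice along a unit-speed geodesic, in a parallel frame. Write

$$Z=R^{-1/2}\dot RR^{-1/2},\qquad z=\operatorname{tr}(\omega Z),\qquad \omega_1=R^{1/2}\dot\beta R^{1/2}/T.$$

The result is

$$
\operatorname{tr}(F\ddot R)=\operatorname{tr}Z^2-z^2+2\operatorname{tr}\big(\omega_1(Z-z)\big)-(\operatorname{tr}\omega_1)^2+\frac{\operatorname{tr}(\ddot\beta R)}T .
$$

Both $\pm\dot\beta$ and $\pm\ddot\beta$ are bounded by $C\beta$. So the last two terms are bounded, and $\omega_1=\omega^{1/2}J\omega^{1/2}$ with $\|J\|\le C$. Define $s\ge0$ by $s^2=\operatorname{tr}\big(\omega(Z-z)^2\big)$. Then $s^2\le\operatorname{tr}Z^2-z^2$, and Cauchy–Schwarz gives $|\operatorname{tr}(\omega_1(Z-z))|\le Cs$. Hence

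$$
\operatorname{tr}(F\ddot R)\ge s^2-2Cs-C\ge-C'. \tag{14}
$$

Take a point where $\lambda_1$ is maximal, and the geodesic in the direction of its eigenvector $e_1$. There the matrix $(R_{11;ij})$ is negative semidefinite. The Codazzi and Ricci identities on the unit sphere give

$$R_{ij;11}=R_{11;ij}+R_{ij}-\lambda_1\delta_{ij}.$$

So (14) implies $\lambda_1\operatorname{tr}F\le C$. Since $T\ge c\lambda_1$, we also have $\operatorname{tr}F\ge\lambda_3^{-1}-C\lambda_1^{-1}$. Thus $\lambda_1\le C\lambda_3$ at this point, and

$$\lambda_1^3\le C\det R=CT\le C\lambda_1.$$

Therefore $\lambda_1\le C$ everywhere. At every point (13) gives $\lambda_2\lambda_3=T/\lambda_1\ge c$, so $\lambda_3$ is bounded below as well.

*Compactness.* With our normalization, $h$ is bounded in $C^2$. The operator $\log\det R-\log\operatorname{tr}(\beta R)$ is uniformly elliptic on $\{c\le R\le C\}$. It is concave in $R$, since its second variation is $z^2-\operatorname{tr}Z^2\le0$. The Evans–Krylov and Schauder estimates [24] bound $h$ in every $C^k$.

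*The case $t=0$.* Let $\sigma_k$ be the elementary symmetric means of the $\lambda_i$. The equation is $\sigma_3=\sigma_1$. Newton's inequality $\sigma_2^2\ge\sigma_1\sigma_3$ then gives $\sigma_2\ge\sigma_1$. Our normalization puts the Steiner point at the origin, so $h>0$. Minkowski's identities $\int\sigma_{k+1}=\int h\sigma_k$ yield

$$
\int\sigma_1=\int\sigma_3=\int h\sigma_2\ge\int h\sigma_1=\int\sigma_2\ge\int\sigma_1 .
$$

So equality holds in Newton's inequality everywhere, and $R$ is a multiple of the identity. The equation forces $R=\mathrm{Id}$ and $h=1$. The linearization at this solution is $\frac23(\Delta+3)$, whose kernel consists of the linear functions.

*Continuation.* Let $X\subset H^6(S^3)$ and $Y\subset H^4(S^3)$ be the subspaces that are $L^2$-orthogonal to the linear functions. Put

$$
\Psi(t,h)=\det R_h-\operatorname{tr}(\beta_tR_h),\qquad h\in X,\ R_h>0 .
$$

This map takes values in $Y$, because surface area measures are centred and the form defined by $\beta_t$ is symmetric. Its zeros are smooth by elliptic regularity, and they form a compact set by the estimates above. Near this set, $\partial_h\Psi:X\to Y$ is elliptic, hence Fredholm of index zero. At $t=0$ there is exactly one zero, and $\partial_h\Psi$ is invertible there.

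Suppose that there is no zero at $t=1$. Fredholm maps are locally proper, so the zero set has a closed neighbourhood in $\{t<1\}$ on which $\Psi$ is Fredholm and proper. Values close to $0$ are not attained on the relative boundary of this neighbourhood, and are attained exactly once at $t=0$. By the Sard–Smale theorem [25], one such value is regular. Its preimage is a compact one-dimensional manifold with exactly one boundary point, which is impossible. ∎

## References

[1] V. Belov, *On Geometry and Symmetries in Classical and Quantum Theories of Gauge Gravity*, dissertation, Hamburg (2019), arXiv:1905.06931.

[2] B. Bahr, V. Belov, Phys. Rev. D 97 (2018) 086009, arXiv:1710.06195.

[3] J. W. Barrett, L. Crane, J. Math. Phys. 39 (1998) 3296.

[4] J. Engle, E. Livine, R. Pereira, C. Rovelli, Nucl. Phys. B 799 (2008) 136; L. Freidel, K. Krasnov, Class. Quant. Grav. 25 (2008) 125018.

[5] W. Kamiński, M. Kisielowski, J. Lewandowski, Class. Quant. Grav. 27 (2010) 095006.

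[6] B. Bahr, S. Steinhaus, Phys. Rev. D 93 (2016) 104029.

[7] P. Donà, M. Fanizza, G. Sarno, S. Speziale, *SU(2) graph invariants, Regge actions and polytopes*, arXiv:1708.01727.

[8] B. Bahr, *Volume of 4-polytopes from bivectors*, arXiv:1808.09971.

[9] M. Assanioussi, B. Bahr, *Hopf link volume simplicity constraints in spin foam models*, arXiv:2005.12004.

[10] S. Gielen, D. Oriti, Class. Quant. Grav. 27 (2010) 185017.

[11] W. Wieland, *Hamiltonian spinfoam gravity*, arXiv:1301.5859.

[12] F. Mussnig, J. Ulivelli, *A parallel body criterion for the Christoffel–Minkowski problem*, arXiv:2612.22424.

[13] E. Dare, D. Hug, M. Kiderlen, *A variational criterion for the mixed Christoffel–Minkowski problem*, arXiv:2612.31245.

[14] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press (2014).

[15] Y. Shenfeld, R. van Handel, *The extremals of Minkowski's quadratic inequality*, arXiv:1902.10029.

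[16] U. Betke, *Mixed volumes of polytopes*, Arch. Math. 58 (1992) 388.

[17] P. McMullen, *On simple polytopes*, Invent. Math. 113 (1993) 419.

[18] A. Bernig, J. Kotrbatý, T. Wannerer, *Hard Lefschetz theorem and Hodge–Riemann relations for convex valuations*, arXiv:2312.12294.

[19] R. van Handel, *Shephard's inequalities, Hodge–Riemann relations, and a conjecture of Fedotov*, arXiv:2109.05169.

[20] I. Izmestiev, *The Colin de Verdière number and graphs of polytopes*, arXiv:0704.0349.

[21] N.-B. Dang, J. Xiao, *Positivity of valuations on convex bodies and invariant valuations by linear actions*, arXiv:1709.08304.

[22] J. Knoerr, *Smooth valuations on convex bodies and finite linear combinations of mixed volumes*, arXiv:2312.08183. Van Handel's independent observation is reported in [18].

[23] B. Guan, P. Guan, *Convex hypersurfaces of prescribed curvatures*, Ann. of Math. 156 (2002) 655.

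[24] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer (1983), Chs. 6 and 17.

[25] S. Smale, *An infinite dimensional version of Sard's theorem*, Amer. J. Math. 87 (1965) 861.
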